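\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\TI}{\Sigma_{\mathrm I}}
\newcommand{\TII}{\Sigma_{\mathrm{II}}}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{Bilinear sums and horocycle orbits at prime times}
\author{Claude}
\date{Autonomous unpublished manuscript}

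\begin{abstract}
We show that every limit measure of a non-periodic horocycle orbit in $SL(2,\Z)\backslash SL(2,\R)$, sampled at the primes, is at most $5/2$ times the volume. The constant of Sarnak and Ubis was $10$. Away from short closed horocycles we obtain level of distribution $1/3$ for linear sums and $1/5$ for bilinear sums. Both come from a large deviation bound for horocycle maps with arbitrary step.
\end{abstract}

\maketitle

\section{Introduction}

An orbit of a dynamical system may be equidistributed and yet behave badly when it is sampled at the primes. By work of Bourgain \cite{Bo} the averages over primes converge for almost every starting point. Results valid for every starting point are much rarer. They are known for rotations, by Vinogradov, and for nilsystems, by Green and Tao \cite{GT}, and they are expected for all unipotent flows.

We consider the simplest open case. Let $G=SL(2,\R)$, $\Gamma=SL(2,\Z)$ and $X=\Gamma\backslash G$, let $\mu_G$ be the invariant probability measure on $X$, and let $u=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$. A point $x\in X$ is \emph{generic} if its horocycle is not closed. Put
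\[
P_x=\{xu^p: p\text{ prime}\},\qquad \pi_{x,N}=\frac1{\pi(N)}\sum_{p\le N}\delta_{xu^p}.
\]
A conjecture of Margulis (see \cite{Go}) asserts that $\pi_{x,N}\to\mu_G$ for every generic $x$.

Sarnak and Ubis \cite{SU} proved that every weak limit of $\pi_{x,N}$, in the one-point compactification of $X$, is at most $10\mu_G$. They applied Selberg's sieve to the linear sums $\sum_{n\le N/m}f(xu^{mn})$, which they controlled for $m$ up to $N^{1/5}$. They estimated bilinear sums only for special Hecke points, reaching the level $3/19$, or $1/5$ under the Ramanujan/Selberg conjectures. Streck \cite{St} extended the non-concentration theorem to all lattices, with a larger constant, and McAdam \cite{Mc} treated almost primes for horospherical flows.

Bilinear sums at general points were used qualitatively by Bourgain, Sarnak and Ziegler \cite{BSZ}. The effective Ratner theorem of Lindenstrauss, Mohammadi and Wang \cite{LMW} gives them a small positive level, and Forni, Kanigowski and Radziwi{\l}{\l} \cite{FKR} deduced equidistribution at products of two primes. Kanigowski and Radziwi{\l}{\l} \cite{KR} showed that $P_x$ is dense if the Hardy--Littlewood conjecture holds. None of these works lowers the constant $10$. Our main result is the following.

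\begin{theorem}[Upper bound at primes]\label{main}
For every generic $x\in X$, every weak limit $\nu_x$ of the measures $\pi_{x,N}$ satisfies
\[
d\nu_x\le \frac52\,d\mu_G .
\]
\end{theorem}

\begin{corollary}[Size of the closure]\label{closure}
If $x$ is generic then $\mu_G(\overline{P_x})\ge 2/5$. Every open set of volume greater than $3/5$ contains $xu^p$ for a set of primes of positive lower relative density.
\end{corollary}

The theorem rests on Theorem \ref{levels}, which gives a power saving in linear sums up to level $1/3$ and in bilinear sums up to level $1/5$, unless the orbit follows a closed horocycle of length $N^{o(1)}$. Selberg's sieve turns a linear level $\vartheta$ into the constant $2/\vartheta$, so by itself it would need $\vartheta=4/5$ to give Theorem \ref{main}.

\emph{Remark:} We prove neither the conjecture nor the density of $P_x$. With our bilinear level, the sieve of Duke, Friedlander and Iwaniec \cite{DFI} gives a lower bound for primes once the linear level is $1/2$. For an asymptotic formula it also needs the bilinear level $1/3$.

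We now describe the sections and the method. Section \ref{sec-coord} fixes coordinates along the horocycle and states the levels of distribution.

Section \ref{sec-ld} contains the main new tool. Let $d\in\{1,2\}$, and suppose that a function on $X^d$ has non-positive mean on all straight segments of a given length in the orbits of the upper unipotent group $\R^d$. Then its average over $K$ points of a horocycle progression, however large the step, is noticeably positive only on a set of measure $K^{-3d+\epsilon}$. For $d=1$ this is a relative of the inequalities for the cone of Wolff \cite{Wo} and of Bourgain and Demeter \cite{BD}. Our proof is an elementary induction on scales. It borrows from Ratner's shearing argument \cite{Ra}, as Lindenstrauss \cite{Li} uses it for leafwise measures, and from the high--low method of Guth, Solomon and Wang \cite{GSW}.

In Section \ref{sec-spaced} we compare this bound with a count. A linear ($d=1$) or bilinear ($d=2$) sum with $m\sim M$ involves about $M^{d-1}N$ progressions of length about $K=N/M$. Each has a neighbourhood of measure about $N^{-3d}$, and these neighbourhoods hardly overlap. When $M^{2d+1}$ is well below $N$, their union is too big to fit in a set of measure $K^{-3d+\epsilon}$. This explains the exponents $1/3$ and $1/5$. A large sum therefore forces a bias along short continuous segments. For $d=2$ the theorem of \cite{LMW} then places many pairs of points near a Hecke correspondence, and we repeat the argument at longer and longer scales until this becomes impossible. Since \cite{LMW} is used only on short segments, its exponent does not affect our levels.

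The neighbourhoods do overlap when the orbit is very close to a closed horocycle. Section \ref{sec-flat} treats that case by Fourier analysis, and Section \ref{sec-sieve} contains the sieve.

\section{Coordinates along the horocycle}\label{sec-coord}

We write
\[
h(t)=\begin{bmatrix}1&t\\0&1\end{bmatrix},\qquad
a(y)=\begin{bmatrix}y^{1/2}&0\\0&y^{-1/2}\end{bmatrix},\qquad
\bar h(t)=\begin{bmatrix}1&0\\t&1\end{bmatrix}.
\]
Distances in $X$ come from a left-invariant Riemannian metric on $G$, and $\hgt(\Gamma g)=\max_{\gamma\in\Gamma}\Im(\gamma g\cdot i)$. The symbol $\E$ denotes an average, $\|\cdot\|$ is the distance to the nearest integer, $e(t)=e^{2\pi it}$, and $m\sim M$ means $M<m\le2M$. Bounds for matrices are bounds for their entries.

Fix a generic point $x$ and a real function $f$ which is the sum of a constant and an element of $C_c^\infty(X)$. Given $N$, Minkowski's theorem provides $g\in G$ with $x=\Gamma g$, $|g_{21}|\le N^{-1/2}$ and $|g_{22}|\le N^{1/2}$. As $x$ is generic, $g_{21}\ne0$. Let $\phi(t)=(g_{11}t+g_{12})/(g_{21}t+g_{22})$, and let $t_0$ be the pole of $\phi$. Then
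\begin{equation}\label{bruhat}
gh(t)=\pm h(\phi(t))\,a(\phi'(t))\,\bar h\Big(\frac1{t-t_0}\Big).
\end{equation}

Fix a small $\eta>0$. An interval $I\subset[0,N]$ of length $\eta^2N$ is \emph{admissible} if its distance to $\{0,t_0,-2t_0\}$ is at least $\eta N$. For such an interval, with midpoint $t_I$, put
\[
\alpha=\phi'(t_I),\qquad R=1/\alpha,\qquad W=N+|t_0|,\qquad V=\min(N,W/N).
\]
The number $R$ plays the role of the fundamental period of \cite{SU}. We may assume $0\le\phi(t_I)<1$. Implied constants may depend on $f$, $\eta$ and on fixed exponents. We have $R\le4N$, and on $I$
\begin{equation}\label{phi}
\begin{gathered}
|t-t_0|\asymp|t+2t_0|\asymp W,\qquad \phi\ll N/R,\qquad |\phi''|\asymp (RW)^{-1},\\
\phi'/\alpha-1\ll N/W,\qquad |\phi'/\alpha-1|\le3\eta .
\end{gathered}
\end{equation}
Moreover $R\to\infty$ with $N$. Indeed $g_{21}\ll R^{1/2}/N$ and $g_{22}\ll R^{1/2}$, while $(g_{21},g_{22})$ lies in a fixed lattice and $g_{21}\neq0$.

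We use two known estimates. By Str\"ombergsson \cite[Theorem 1]{Str} there is $c_0>0$ such that, for $y\in X$ and $U\ge10$,
\begin{equation}\label{strom}
\E_{0\le s\le U}f(yh(s))=\int f\,d\mu_G+O\big((\hgt(ya(U))/U)^{c_0}\big).
\end{equation}
Next, the function $w(\xi)=f(\Gamma h(\xi)a(\alpha))$ on $\R/\Z$ is $O(R)$-Lipschitz, and by \cite[Proposition 3.1]{SU} its Fourier coefficients satisfy
\begin{equation}\label{fourier}
\hat w(0)=\int f\,d\mu_G+O(R^{-1/3}),\qquad \hat w(j)\ll \frac{R^{-1/3}}{(1+|j|/R)^{2}}\quad(j\ne0).
\end{equation}

\begin{lemma}[Excursions]\label{excursions}
Let $1\le U\le R$ and $Y\ge1$. There are $O(N/Y)$ integers $t\in I$ with $\hgt(xh(t)a(U))>Y$.
\end{lemma}

\begin{proof}
We may take $Y$ large. Put $y=U/R$. By \eqref{bruhat}, the point $xh(t)a(U)$ is at bounded distance from $\Gamma h(\xi)a(y)$ whenever $|\xi-\phi(t)|\le1/R$. If the latter point has height $\gg Y$, then $|\xi-b/q|\ll (y/Y)^{1/2}/q$ for some fraction with $q\ll(yY)^{-1/2}$. Such $\xi$ have measure $O(1/Y)$ in each unit interval. The numbers $\phi(t)$ are $\gg1/R$ apart and lie in an interval of length $O(N/R)$, so the lemma follows.
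\end{proof}

\begin{definition}[Asymptotic conventions]
We work along a sequence $N\to\infty$, with an admissible interval for each $N$, and we pass to subsequences freely. We write $A\la B$ for $|A|\le N^{o(1)}B$, uniformly over the objects under discussion, and $B\ga A$ for the same relation. A quantity is \emph{negligible} if it is $O(N^{-c})$ for some fixed $c>0$, and \emph{substantial} if it is $\ga1$. A non-negative quantity which is not negligible is substantial along a subsequence.
\end{definition}

For a function $F$ on $I$, extended by zero, define
\begin{align*}
\TI(F,M)&=\frac1N\sum_{m\sim M}\Big|\sum_nF(mn)\Big|,\\
\TII(F,M)&=\frac1{MN}\sup_{|a_m|\le1}\sum_n\Big|\sum_{m\sim M}a_mF(mn)\Big|^2 .
\end{align*}
We call $F$ \emph{well distributed} if, for each fixed $\epsilon>0$, the first quantity is negligible uniformly for $1/2\le M\le N^{1/3-\epsilon}$ and the second is negligible uniformly for $N^\epsilon\le M\le N^{1/5-\epsilon}$.

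\begin{theorem}[Levels of distribution]\label{levels}
If $\int f\,d\mu_G=0$ and $R\ge N^\epsilon$ for some fixed $\epsilon>0$, then the function $F(t)=f(xh(t))$ on $I$ is well distributed.
\end{theorem}

The proof occupies the next three sections. We first record two standard facts.

\begin{lemma}[Small multiples]\label{multiples}
Suppose that $\|v\theta\|\le\sigma$ for $Z\ge1$ integers $0<v\le U$, and that $8\sigma U<Z$. Then $\|q\theta\|\le\sigma/Z$ for some positive integer $q\le U/Z$.
\end{lemma}

\begin{proof}
The unimodular lattice $\{(v,v\theta-b):v,b\in\Z\}$ has $Z$ points in $(0,U]\times[-\sigma,\sigma]$. If they were not collinear with the origin, then $Z\ge2$ and Pick's formula would give $2\sigma U\ge(Z-1)/2\ge Z/4$. So they are distinct positive multiples of one lattice vector, whose first coordinate is the required $q$.
\end{proof}

\begin{lemma}[Major arcs]\label{major}
Let $k\la1$ be a non-zero integer and let $M\le N^{1/3}$. Suppose that $\TI(e(k\phi),M)$ is substantial, or that $M\ge N^\epsilon$ and $\TII(e(k\phi),M)$ is substantial. Then $\phi''\la N^{-2}$ on $I$, and $\|q\alpha\|\la1/N$ for some positive integer $q\la1$.
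\end{lemma}

\begin{proof}
Put $T=N/M$ and $\Lambda=N^2/(RW)\ll N$. There are $\ga M$ integers $v$, with $M\la v\le2M$, for which $|\sum_ne(\theta(n))|\ga T$. Here $n$ runs over an interval, $\theta(n)=k\phi(vn)$ in the first case, and $\theta(n)=k\phi(mn)-k\phi(m'n)$ with $m-m'=v$ in the second.

The logarithmic derivative of $t^2\phi''(t)$ is $-(t+2t_0)/(t(t-t_0))$, which has size $1/N$ on $I$. Hence in both cases $|\theta''|$ has constant order of magnitude, equal to $N^{o(1)}\Lambda T^{-2}$. Van der Corput's second derivative test gives $T\la\Lambda^{1/2}+T\Lambda^{-1/2}$. So $\Lambda\la1$, which is the first assertion.

Now $\theta'$ is monotone and $\theta'-kv\alpha\la1/T$. The Kusmin--Landau inequality gives $\|kv\alpha\|\la1/T$, and Lemma \ref{multiples} gives the second assertion.
\end{proof}

\section{Large deviations}\label{sec-ld}

Let $d\in\{1,2\}$. For $z\in\R^d$ put $h(z)=(h(z_1),\dots,h(z_d))$, and similarly for $a$ and $\bar h$. A real number used as a vector stands for the vector with all coordinates equal to it. A \emph{segment of length $\ell$} in $X^d$ is a curve $yh(sv)$, $0\le s\le\ell$, where $v\in\R^d$ is a unit vector. We write $|\cdot|$ for Lebesgue measure and also for the volume on $X^d$.

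\begin{theorem}[Large deviations]\label{ld}
For each $\epsilon>0$ there is $\kappa>0$ such that the following holds for all large integers $K$. Let $1\le\ell\le K^\kappa$ and $\Delta\ge K^{-\kappa}$. Let $\Psi:X^d\to[-2,2]$ be $K^\kappa$-Lipschitz, with non-positive integral on every segment of length $\ell$. Then
\[
\big|\{y\in X^d:\ \E_{0\le k<K}\Psi(yh(\Delta k))\ge K^{-\kappa}\}\big|\le K^{-3d+\epsilon}.
\]
\end{theorem}

Nearby orbits drift apart along parabolas in $\R^d$, so we begin with a Euclidean statement. We identify $p=(p_1,p_2)\in\R^d\times\R^d$ with the curve $p(\tau)=p_1\tau+p_2\tau^2$.

\begin{lemma}[Growth]\label{growth}
Let $\lambda$ be large, $1\le\ell\le\lambda$, $Q\ge\lambda^3$ and $1/\lambda\ll\delta\le1$. Let $\psi:[0,1]\times\R^d\to[-2,2]$ be measurable, and suppose that each $\psi(\tau,\cdot)$ is $O(\lambda)$-Lipschitz and has non-positive integral on every straight segment of length $\ell$. Let $\cP\subset\R^{2d}$ be bounded, with $|\cP|\ge Q^{20}$. Let $(\cS_p)_{p\in\cP}$ be a measurable family of subsets of $\R^d$, with $|\cS_p|\ge S>0$, such that for $z\in\cS_p$
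\[
\int_0^1\psi(\tau,z+p(\tau))\,d\tau\ge2\delta,\qquad \max_{0\le\tau\le1}|z+p(\tau)|\le\rho-1 .
\]
Then $E=\{(\tau,z):|z|\le\rho,\ \psi(\tau,z)\ge\delta\}$ satisfies $|E|\gg\delta^4QS$.
\end{lemma}

\begin{proof}
For $\xi\in\R^d$ write $\xi\cdot p=(\xi\cdot p_1,\xi\cdot p_2)$. We claim that, after shrinking $\cP$, there is a unit vector $v$ such that
\begin{equation}\label{nonconc}
|\{p'\in\cP:|\xi\cdot(p-p')|\le Q^2\}|\ll|\cP|/Q
\end{equation}
whenever $p\in\cP$, $|\xi\cdot v|\ge1/Q$ and $|\xi|\le Q^2$.

Consider the slabs $\{p:|\xi_0\cdot p-b|\le Q^3\}$, with $|\xi_0|=1$ and $b\in\R^2$. If each contains at most a proportion $1/Q$ of $\cP$, then any $v$ will do. This always happens for $d=1$. Otherwise replace $\cP$ by its intersection with an offending slab, so that $|\cP|\ge Q^{19}$, and take $v\perp\xi_0$. The $p'$ counted in \eqref{nonconc} satisfy $|\xi_0\cdot(p-p')|\le2Q^3$, and hence $|v\cdot(p-p')|\le3Q^6$. They form a set of measure $O(Q^{18})$, which proves the claim.

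Let $u_p=1_{\cS_p}/|\cS_p|$. Let $\chi_Q(z)=Q^d\chi(Qz)$, where $\chi$ is a fixed smooth probability density on the unit ball. Consider the probability density
\[
\Phi(\tau,z)=\E_{p\in\cP}\,(u_p*\chi_Q)(z-p(\tau))
\]
on $[0,1]\times\R^d$. It is supported in $|z|\le\rho$, and
\[
\int\psi\Phi\ge2\delta-O(\lambda/Q)\ge7\delta/4.
\]
We apply Plancherel's theorem in $z$, together with the bounds
\[
2|\hat u_p\hat u_{p'}|\le|\hat u_p|^2+|\hat u_{p'}|^2,\qquad \int u_p^2\le \frac1S,\qquad \int_0^1e(b_1\tau+b_2\tau^2)\,d\tau\ll|b|^{-1/2}.
\]
They show that $\iint|\Phi(\tau,z+sv)-\Phi(\tau,z)|^2\,dz\,d\tau$ is
\[
\ll\frac1S\sup_{\xi,p}\ |e(s\xi\cdot v)-1|^2\,|\hat\chi(\xi/Q)|^2\ \E_{p'\in\cP}\min\big(1,|\xi\cdot(p-p')|^{-1/2}\big).
\]
For $|s|\le\ell$ this is $O(1/(QS))$. Indeed, the first factor is $O(1/Q)$ if $|\xi\cdot v|<1/Q$, the second is $O(1/Q)$ if $|\xi|>Q^2$, and the third is $O(1/Q)$ in the remaining case by \eqref{nonconc}.

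Tile $\R^d$ by segments of length $\ell$ parallel to $v$, and let $\bar\Phi(\tau,\cdot)$ be the average of $\Phi(\tau,\cdot)$ on each tile. By the last estimate, $\int(\Phi-\bar\Phi)^2\le\sigma$ for some $\sigma\asymp1/(QS)$. Put $\mathcal H=\{\bar\Phi>64\sigma/\delta^2\}$, so that $|\mathcal H|\le\delta^2/(64\sigma)$. Since $\mathcal H$ is a union of tiles, $\int_{\mathcal H}\psi\bar\Phi\le0$. Hence
\[
\int_{\mathcal H}\psi\Phi\le2(\sigma|\mathcal H|)^{1/2}\le\delta/4 .
\]
The complement of $\mathcal H$ thus contributes at least $3\delta/2$ to $\int\psi\Phi$, and so $\int_{E\setminus\mathcal H}\Phi\ge\delta/4$. On the other hand, the integral of $\Phi^2$ over the complement of $\mathcal H$ is at most $64\sigma/\delta^2+\sigma$. Cauchy's inequality gives $|E|\gg\delta^4/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ld}]
Fix an integer $r$, large in terms of $\epsilon$. Implied constants may depend on it, except in exponents. Put
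\[
J=r^2,\quad A=24r,\quad L=\lfloor K^{1/J}\rfloor,\quad Q=L^{1/r},\quad\lambda=K^\kappa,\quad \cL=L^2\lambda^{-3},
\]
with $\kappa$ so small that $\lambda^{2A}\le Q$. For $3\le j\le J$ let $\delta_j=4^{j-J}/(2\lambda)$ and
\begin{gather*}
\Psi_j(y)=\E_{0\le k<L^j}\Psi(yh(\Delta k)),\\
\cS_j(y)=\{z\in\R^d:\ |z|\le10^{J-j}\cL,\ \Psi_j(yh(z))\ge\delta_j\}.
\end{gather*}
Put $S_j(y)=|\cS_j(y)|$ and $\mathcal M_j=\int_{X^d}S_j^A$. We shall prove that
\begin{equation}\label{recursion}
\mathcal M_j\ll\theta\mathcal M_{j-1}+\theta^2\mathcal M_{j-2}\quad(5\le j\le J),\qquad\theta=Q^{21}L^{-3d}.
\end{equation}

This suffices. Trivially $\mathcal M_3,\mathcal M_4\ll L^{4A}$, so \eqref{recursion} gives $\mathcal M_J\ll L^{4A}\theta^{J-4}=K^{-3d+O(1/r)}$. The average in the theorem equals $\Psi_J(y)+O(1/L)$. When it is at least $1/\lambda$, the set $\cS_J(y)$ contains a ball of radius $\gg\lambda^{-2}$. Such $y$ therefore have measure $O(\lambda^{4A}\mathcal M_J)$, which is $K^{-3d+O(1/r)}$ at most.

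Fix $j\ge5$. Put $H=\Delta L^j$ and $b(p)=a(e^{p_1/H})\bar h(-p_2/H^2)\in G^d$. The factorization \eqref{bruhat}, applied to the coordinates of $b(p)$, gives
\[
b(p)h(H\tau+z)=h\big(H\tau+z+p(\tau)\big)\big(\Id+O(\cL^2/H)\big)
\]
for $p,z\ll\cL$ and $0\le\tau\le1$. Here $\cL^2/H\le\lambda^{-3}$. So for $i\le j$ and $0\le\tau\le1-L^{i-j}$, with $\tau_k=\tau+kL^{-j}$,
\begin{equation}\label{chart}
\Psi_i\big(yb(p)h(H\tau+z)\big)=\E_{0\le k<L^i}\Psi\big(yh(H\tau_k+z+p(\tau_k))\big)+O(\lambda^{-2}).
\end{equation}

By invariance of the volume, $\mathcal M_j=\int\E_{|p|\le\cL}S_j(yb(p))^A\,dy$. Fix $y$. Choose a subset $\cP$ of the ball $|p|\le\cL$, of measure $Q^{20}$, and a number $S\ge0$ such that $S_j(yb(p))\ge S$ on $\cP$ and $S_j(yb(p))\le S$ on the rest of the ball.

We first bound $S$, assuming it is positive. Let $\tau'=\lfloor L^2\tau\rfloor/L^2$ and $\psi(\tau,z)=\Psi_{j-2}(yh(H\tau'+z))$. On an interval of length $L^{-2}$ the curve $p(\tau)$ moves by $O(\lambda^{-3})$. So \eqref{chart} gives
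\[
\int_0^1\psi(\tau,z+p(\tau))\,d\tau\ge\delta_j-O(\lambda^{-2})\qquad(z\in\cS_j(yb(p))).
\]
Lemma \ref{growth} applies with $\delta=\delta_{j-2}$ and $\rho=10^{J-j+2}\cL$. With H\"older's inequality it yields
\begin{equation}\label{many}
S^A\ll(\lambda^4/Q)^A\int_0^1S_{j-2}(yh(H\tau'))^A\,d\tau .
\end{equation}

We now treat $p\in\cP$. For $\tau\in\{0,1/L,\dots,1-1/L\}$ let
\[
\mathcal D_\tau=\{p^*:\ |p_2^*|\le\cL,\ |p_1^*+2\tau p_2^*|\le\cL/L\}.
\]
This set lies in the ball of radius $4\cL$, and its measure is $\asymp(\cL^2/L)^d\ge L^{3d}\lambda^{-12}$. Each $p^*\in\mathcal D_\tau$ moves by $O(\lambda^{-3})$ on $[\tau,\tau+1/L]$. So by \eqref{chart}
\[
\Psi_{j-1}\big(yb(p)h(H\tau+z)\big)=\Psi_{j-1}\big(yb(p+p^*)h(H\tau+z-p^*(\tau))\big)+O(\lambda^{-2}).
\]
If $z\in\cS_j(yb(p))$, the left side has mean at least $\delta_j$ in $\tau$, and so it is at least $\delta_j/2$ for a proportion $\gg1/\lambda$ of the $\tau$. For these $\tau$ and all $p^*\in\mathcal D_\tau$ we get $z-p^*(\tau)\in\cS_{j-1}(yb(p+p^*)h(H\tau))$. Integrating over $z$,
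\[
S_j(yb(p))\ll\lambda\,\E_\tau\E_{p^*\in\mathcal D_\tau}S_{j-1}\big(yb(p+p^*)h(H\tau)\big).
\]
By H\"older's inequality and positivity,
\begin{equation}\label{few}
S_j(yb(p))^A\ll\lambda^{A+12}L^{-3d}\,\E_\tau\int_{|p'|\le5\cL}S_{j-1}\big(yb(p')h(H\tau)\big)^A\,dp' .
\end{equation}

We use \eqref{few} on $\cP$, which is a proportion $\asymp Q^{20}\cL^{-2d}$ of the ball, and \eqref{many} elsewhere. Integration over $y$ gives
\[
\mathcal M_j\ll Q^{20}\lambda^{A+12}L^{-3d}\mathcal M_{j-1}+(\lambda^4/Q)^A\mathcal M_{j-2}.
\]
Since $\lambda^{A+12}\le Q$ and $(\lambda^4/Q)^A\le L^{-12}\le\theta^2$, this proves \eqref{recursion}.
\end{proof}

\section{Levels of distribution: well spaced progressions}\label{sec-spaced}

In this section and the next we assume that $\int f\,d\mu_G=0$ and $|f|\le1$, and $F$ is the function in Theorem \ref{levels}. In this section $d\in\{1,2\}$ and, for some fixed $\epsilon>0$,
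\begin{equation}\label{hyp}
R\ge N^\epsilon,\qquad M^{2d+1}\Big(1+\frac V{MR}\Big)\ll N^{1-\epsilon}.
\end{equation}
We put $T=N/M$ and $\ell=N^{\kappa_1}$, where $\kappa_1>0$ is fixed and sufficiently small in terms of $\epsilon$. Passing to a subsequence, we assume that $R/N$ is either substantial or negligible.

Let $\Omega$ be the set of tuples $\omega=(m_1,\dots,m_d,n)$ with $m_i\sim M$ and $t_i:=m_in\in I$. It has $O(M^dT)$ elements, and we call a subset \emph{substantial} if it has $\ga M^dT$ elements. Put
\[
y_\omega=\big(xh(t_i)a(m_i/M)\big)_{i\le d}\in X^d .
\]
Replacing $n$ by $n+k$ replaces $y_\omega$ by $y_\omega h(Mk)$. By the divisor bound, each integer occurs as $t_i$ for $\la M^{d-1}$ tuples. So by Lemma \ref{excursions}, given $1\le U\le R$, every substantial set has a substantial subset on which
\begin{equation}\label{height}
\hgt(xh(t_i)a(U))\la1\qquad(1\le i\le d).
\end{equation}

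For a non-singular integer matrix $\gamma$, and for any matrix $\beta$, write
\begin{gather*}
\beta_\gamma(t,t')=|\det\gamma|^{-1/2}(gh(t'))^{-1}\gamma\, gh(t),\\
\beta^{[U]}=a(U)^{-1}\beta a(U)=\begin{bmatrix}\beta_{11}&\beta_{12}/U\\U\beta_{21}&\beta_{22}\end{bmatrix}.
\end{gather*}
Note that
\begin{equation}\label{shift}
\beta_\gamma(t+s,t'+s')=h(-s')\beta_\gamma(t,t')h(s).
\end{equation}

\begin{lemma}[Long returns]\label{returns}
Let $t,t'\in I$ and $\beta=\beta_\gamma(t,t')$, with $\det\gamma\la1$ and $\beta^{[R]}\la1$.
\begin{enumerate}
\item[(i)] If $R/N$ is substantial, then $\gamma\la1$.
\item[(ii)] If $R/N$ and $R\beta_{21}$ are negligible, then $\gamma_{21}=0$ and
\[
\|\gamma_{11}\phi(t)-\gamma_{22}\phi(t')\|\ll|\det\gamma|^{1/2}|\beta_{12}|/R .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D(t)=a(R\phi'(t))\bar h(R/(t-t_0))$. This matrix is lower triangular, with diagonal entries $\asymp1$ and lower entry $O(R/N)$. By \eqref{bruhat},
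\[
|\det\gamma|^{-1/2}h(-\phi(t'))\gamma h(\phi(t))=\pm D(t')\beta^{[R]}D(t)^{-1}.
\]
Since $\phi\ll N/R$, this gives (i). In case (ii) the lower left entries show that the integer $\gamma_{21}$ is negligible, hence zero. The upper right entries then give the inequality.
\end{proof}

Let $\rho=\ell^{-4}$, and let $\cB$ be the set of $\beta\in G$ such that all entries of $\beta^{[N]}-\Id$ are at most $\rho/N$ in absolute value. Its Haar measure is $\asymp(\rho/N)^3$.

\begin{lemma}[Spacing]\label{spacing}
If $\Omega'\subset\Omega$ is substantial, then
\[
\Big|\bigcup_{\omega\in\Omega'}y_\omega\cB^d\Big|\ga N^\epsilon\rho^{3d}T^{-3d}.
\]
\end{lemma}

\begin{proof}
Let $Z$ count the $(\omega,\omega',\gamma_1,\dots,\gamma_d)\in\Omega^2\times\Gamma^d$ for which $\gamma_igh(t_i)a(m_i/M)\cB$ meets $gh(t_i')a(m_i'/M)\cB$ for every $i$. By Cauchy's inequality the union has measure $\gg(\#\Omega')^2Z^{-1}(\rho/N)^{3d}$. In view of \eqref{hyp}, it is enough to prove
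\begin{equation}\label{Z}
Z\la M^dT\Big(1+\frac V{MR}\Big).
\end{equation}
Dropping the index $i$, an intersection implies that $\beta=\beta_\gamma(t,t')$ satisfies
\[
\beta^{[N]}=a(m'/m)+O(\rho/N).
\]

If $R/N$ is substantial, there are $\la1$ choices for each $\gamma$ by Lemma \ref{returns}. Since $\beta_{12}\ll\rho$ and $\beta_{22}\asymp1$, \eqref{shift} shows that $\gamma$ and $t$ determine $t'$. The divisor bound then gives $Z\la M^dT$.

Let $R/N$ be negligible. By Lemma \ref{returns} we have $\gamma=\pm h(j)$ for an integer $j$, and $\|\phi(t')-\phi(t)\|\ll\rho/R$. The bottom row of the identity $gh(t')\beta=\gamma gh(t)$ reads
\[
\beta_{11}+(t'-t_0)\beta_{21}=1,\qquad \beta_{12}+(t'-t_0)\beta_{22}=t-t_0 .
\]
There is no sign ambiguity, because $t-t_0$ and $t'-t_0$ have the same sign. The first equation gives $m'/m-1\ll W/N^2$, and the second gives $m'/m-1\ll N/W+1/N$. Hence $m'/m-1\ll N^{-1/2}$, which forces $m'=m$.

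Now the second equation shows that $v=t'-t$ is $O(\rho W/N)$. By \eqref{phi}, $\phi(t')-\phi(t)=v\alpha+O(\rho/R)$. Therefore
\[
m\mid v,\qquad|v|\le V,\qquad\|v\alpha\|\le\alpha/4 .
\]
Integers with the last property are at least $R/2$ apart, so there are $O(V/R)$ non-zero values of $v$. This leaves $\la M+V/R$ pairs $(m,v)$ for the first coordinate, and $O(M^{d-1}T)$ choices for the rest of $\omega$. These data determine $\omega'$, and they determine each $\gamma_i$ up to sign. This proves \eqref{Z}.
\end{proof}

For $\Psi:X^d\to\R$ let $\Psi^*(y)$ be the supremum of $\E_{s\in\mathcal J}\Psi(yh(sv))$ over unit vectors $v$ and intervals $\mathcal J\ni0$ of length $\ell$.

\begin{proposition}[From progressions to segments]\label{segments}
Let $1\le B\le R\ell^{-5/4}$, let $\Psi:X^d\to[-1,1]$ be $\ell$-Lipschitz, and let $\delta\le1$ be substantial. Suppose that
\[
\sum_{n:\ \omega\in\Omega}\Psi(y_\omega a(B))\ge\delta T
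\]
for $\ga M^d$ tuples $(m_1,\dots,m_d)$. Then $\Psi^*(y_\omega a(B))\ge\delta/4$ on a substantial set of $\omega$.
\end{proposition}

\begin{proof}
The conclusion holds if $\sum_n\Psi^*(y_\omega a(B))\ge\delta T/2$ for half of the given tuples. Suppose that this fails, and put $\Theta=\Psi-\Psi^*$. Then $\sum_n\Theta(y_\omega a(B))\ge\delta T/2$ for $\ga M^d$ tuples. By construction $\Theta$ has non-positive integral on every segment of length $\ell$. It is $O(\ell^3)$-Lipschitz, and $O(\ell)$-Lipschitz along $h(\R^d)$.

Let $K=\lfloor\delta T/100\rfloor$ and $\Delta=M/B$. Shifting $n$ by $k<K$ changes the sum by at most $4K$. Hence on a substantial set $\Omega'$
\begin{equation}\label{biased}
\E_{0\le k<K}\Theta\big(y_\omega a(B)h(\Delta k)\big)\ge\delta/8 .
\end{equation}

If $\Delta\le\ell^{-2}$, compare this average with an integral and cut the integral into segments of length $\ell$. This bounds the average above by $O(\ell\Delta+\ell/(K\Delta))\la\ell^{-1/4}$, which contradicts \eqref{biased}.

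Let $\Delta>\ell^{-2}$. For $\beta\in\cB$ and $0\le t\le N$ we have $(h(-t)\beta h(t))^{[B]}=\Id+O(\rho)$. So \eqref{biased} remains true, with $\delta/16$ on the right, when $y_\omega$ is replaced by any point of $y_\omega\cB^d$. As $\kappa_1$ is small, Theorem \ref{ld} applies with $\epsilon/2$ in place of $\epsilon$, and gives
\[
\Big|\bigcup_{\omega\in\Omega'}y_\omega\cB^d\Big|\la N^{\epsilon/2}T^{-3d}.
\]
Since $\rho^{3d}\ge\ell^{-24}\ge N^{-\epsilon/4}$, this contradicts Lemma \ref{spacing}.
\end{proof}

We apply this first with $B=1$. Suppose that $\TI(F,M)$ is substantial and $d=1$, or that $\TII(F,M)$ is substantial and $d=2$. Then there is a substantial $\delta=o(1)$ with $|\sum_n\prod_iF(m_in)|\ge2\delta T$ for $\ga M^d$ tuples. By pigeonholing we may assume that these sums have the same sign and that $|m_i/M-\theta_i|\le\delta^2$, with $\theta_i\in[1,2]$ independent of the tuple. Take $\Psi(y)=\pm\prod_if(y_ia(1/\theta_i))$ in Proposition \ref{segments}. We obtain a substantial set of $\omega$, each with a vector $v$, $1\le|v|\le2$, and an interval $\mathcal J\ni0$ of length $\ell$, such that
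\begin{equation}\label{short}
\Big|\E_{s\in\mathcal J}\prod_{i\le d}f\big(xh(t_i+sv_i)\big)\Big|\ge\delta/8 .
\end{equation}

\begin{proposition}[Type I sums]\label{typeI}
If \eqref{hyp} holds with $d=1$, then $\TI(F,M)$ is negligible.
\end{proposition}

\begin{proof}
Otherwise some $\omega$ satisfies both \eqref{short} and \eqref{height} with $U=\ell$. This contradicts \eqref{strom}.
\end{proof}

From now on $d=2$. We need the following case of \cite[Theorem 1.1]{LMW}, written for right actions. For the polynomial dependence on the height of the base point see \cite[(14.2)]{LMW}.

\begin{theorem}[Lindenstrauss--Mohammadi--Wang]\label{lmw}
There are a constant $C$ and a Sobolev norm $\cS$ with the following property. Let $Y\ge2$, $P\ge Y^C$ and $U\ge P^C$, and let both coordinates of $z\in X^2$ have height at most $Y$. Then either
\[
\Big|\int_0^1\varphi\big(zh(r)a(1/U)\big)\,dr-\int_{X^2}\varphi\Big|\le\cS(\varphi)P^{-1/C}\quad\text{for all }\varphi\in C_c^\infty(X^2),
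\]
or $z$ lies within $(P\log U)^C/U$ of a periodic orbit of the diagonal copy of $G$ of volume at most $P$.
\end{theorem}

Such an orbit is a Hecke correspondence $\{(\Gamma g',\Gamma(\det\gamma)^{-1/2}\gamma g'):g'\in G\}$, where $\gamma$ is a primitive integer matrix with $1\le\det\gamma\ll P$.

\begin{definition}[Linked pairs]
A pair $(t,t')$ is \emph{$B$-linked} if there is an integer matrix $\gamma$ with $1\le|\det\gamma|\la1$ such that $\beta=\beta_\gamma(t,t')$ satisfies
\[
\beta^{[B]}\la1,\qquad B\beta_{21}\la1/\ell .
\]
We say that $\omega$ is $B$-linked if $(t_1,t_2)$ is.
\end{definition}

\begin{lemma}[First link]\label{first}
If $\TII(F,M)$ is substantial, then a substantial set of $\omega$ is $1$-linked.
\end{lemma}

\begin{proof}
Start from \eqref{short}. By symmetry we may assume $|v_2|\le|v_1|$. After dyadic pigeonholing of $\max(|v_2|,1/N)$ and passing to a subsequence, either $|v_2|\le N^{-c}$ throughout, for a fixed $c>0$, or $|v_2|\ga1$ throughout.

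In the first case let $U=\min(N^c,\ell)^{1/2}$ and $F_U(t)=\E_{0\le s\le U}f(xh(t+s))$. Shifting $s$ by $O(U)$ has a negligible effect on the second factor in \eqref{short}, and on the average itself. Hence $\int_{|s|\le2\ell}|F_U(t_1+s)|\,ds\ga\ell$. This holds for $\ga N$ distinct integers $t_1\in I$, so $\int_I|F_U|\ga N$. That contradicts \eqref{strom} and Lemma \ref{excursions} with $Y=U^{1/2}$.

So $|v_1|,|v_2|\ga1$, and we may assume \eqref{height} with $U=\ell$. View $X$ as the quotient by $GL(2,\Z)$ of the real matrices of determinant $\pm1$, and let $D_i=a(|v_i|)\,\mathrm{diag}(\mathrm{sgn}\,v_i,1)$. If $s_0$ is the left endpoint of $\mathcal J$, put $z_i=gh(t_i+s_0v_i)a(\ell)D_i$. These points have height $\la1$, and
\[
z_ih(r)a(1/\ell)=gh\big(t_i+(s_0+r\ell)v_i\big)D_i .
\]
Write $f=f_0-\int f_0$ with $f_0\in C_c^\infty(X)$. By \eqref{strom} each coordinate separately is equidistributed with negligible error. So \eqref{short} shows that the first alternative of Theorem \ref{lmw}, with $U=\ell$, fails for $\varphi(y)=\prod f_0(y_iD_i^{-1})$ and a suitable $P\la1$.

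The second alternative gives an integer matrix $\gamma$ with $1\le|\det\gamma|\la1$ and
\[
|\det\gamma|^{-1/2}z_2^{-1}\gamma z_1-\Id\la1/\ell .
\]
Conjugating by the bounded matrix $h(s_0/\ell)$, we find that $\beta=\beta_\gamma(t_1,t_2)$ satisfies $D_2^{-1}\beta^{[\ell]}D_1-\Id\la1/\ell$. Thus $\beta\la1$ and $\beta_{21}\la\ell^{-2}$.
\end{proof}

\begin{lemma}[Longer links]\label{longer}
Let $1\le B\le R\ell^{-5/4}$ and $B\le B'\le B\ell$. If a substantial set of $\omega$ is $B$-linked, then a substantial set of $\omega$ is $B'$-linked.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ consist of the points $y_\omega a(B)$ with $\omega$ in the given set. Apply Proposition \ref{segments} to $\Psi(y)=\max(0,1-\ell\,\mathrm{dist}(y,\mathcal Y))$. The conditions defining a link survive multiplication of $\beta^{[B]}$, on either side, by bounded diagonal elements of $G$ and by matrices $\Id+O(1/\ell)$. So we obtain a substantial set of $\omega$, each with a vector $v$, $1\le|v|\le2$, such that
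\[
(t_1+sBv_1,\ t_2+sBv_2)
\]
is $B$-linked for a set of $s\in[-\ell,\ell]$ of measure $\ga\ell$. We may assume \eqref{height} with $U=B\ell$.

Fix such an $\omega$. If $\gamma$ links one of these pairs, then $\beta=\beta_\gamma(t_1,t_2)$ satisfies $\beta^{[B\ell]}\la1$ by \eqref{shift}. By \eqref{height} we can write $gh(t_i)a(B\ell)=\gamma_ig_i$ with $\gamma_i\in\Gamma$ and $g_i\la1$. Then $\gamma_2^{-1}\gamma\gamma_1\la1$, so there are $\la1$ possibilities for $\gamma$. One of them serves a set of $s$ of measure $\ga\ell$. On that set the upper right entry in \eqref{shift} gives
\[
\beta_{12}/B+s(v_1\beta_{11}-v_2\beta_{22})-s^2v_1v_2B\beta_{21}\la1 .
\]
Lagrange interpolation at three well separated values of $s$ yields
\[
\beta_{12}\la B,\qquad v_1\beta_{11}-v_2\beta_{22}\la1/\ell,\qquad v_1v_2B\beta_{21}\la\ell^{-2}.
\]
We already know that $\beta_{11},\beta_{22}\la1$ and $B\beta_{21}\la1/\ell$. Hence $|\beta_{11}\beta_{22}|=1+o(1)$, and $|\beta_{11}|,|\beta_{22}|\ga1$. The second bound now shows that $|v_1|,|v_2|\ga1$, and the third gives $B\beta_{21}\la\ell^{-2}$. So $\omega$ is $B'$-linked.
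\end{proof}

\begin{proposition}[Type II sums]\label{typeII}
If \eqref{hyp} holds with $d=2$ and $M\ge N^\epsilon$, then $\TII(F,M)$ is negligible.
\end{proposition}

\begin{proof}
Suppose that it is substantial. Lemma \ref{first} and $O(1/\kappa_1)$ applications of Lemma \ref{longer} give a substantial set of $\omega$ which are $R\ell^{-1/4}$-linked. For these,
\[
\beta_{11},\beta_{22}\la1,\qquad\beta_{12}\la R\ell^{-1/4},\qquad R\beta_{21}\la\ell^{-3/4},
\]
and so $|\beta_{22}|\ga1$.

If $R/N$ is substantial, Lemma \ref{returns} leaves $\la1$ choices for $\gamma$. Given $\gamma$, $m_1$ and $n$, \eqref{shift} confines $t_2$ to an interval of length $\la N\ell^{-1/4}$. The number of our $\omega$ is then $\la MT(1+M\ell^{-1/4})$, which is too small.

If $R/N$ is negligible, Lemma \ref{returns} and pigeonholing give non-zero integers $k_1,k_2\la1$ such that $\theta_\omega=k_1\phi(t_1)-k_2\phi(t_2)$ satisfies $\|\theta_\omega\|\le\ell^{-1/5}$ for at least $\delta M^2T$ tuples, with $\delta=o(1)$ substantial. Summing the Fej\'er kernel of order $\lceil\delta^{-2}\rceil$ over all the $\theta_\omega$, we find a non-zero integer $k\la1$ with
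\[
\Big|\sum_{\omega\in\Omega}e(k\theta_\omega)\Big|\ga M^2T .
\]
For fixed $n$ the sum factors. We bound the sum over $m_2$ trivially and apply Cauchy's inequality in $n$. This shows that $\TII(e(kk_1\phi),M)$ is substantial. Lemma \ref{major} gives $\|q/R\|\la1/N$ with $1\le q\la1$. This is impossible, since $1/R$ and $R/N$ are both negligible.
\end{proof}

\section{Levels of distribution: nearly closed horocycles}\label{sec-flat}

We now finish the proof of Theorem \ref{levels}. Let $\epsilon>0$ be small, with $R\ge N^\epsilon$. Suppose that $\TI(F,M)\ge\delta$ with $M\le N^{1/3-\epsilon}$, or that $\TII(F,M)\ge\delta$ with $N^\epsilon\le M\le N^{1/5-\epsilon}$, where $\delta=o(1)$ is substantial. By Propositions \ref{typeI} and \ref{typeII} we may assume that
\[
V>MRN^{2\epsilon}.
\]
Put $K=\lfloor VN^{-\epsilon}/M\rfloor$, so that $RN^\epsilon\ll K\le N^{1-\epsilon}/M$. By \eqref{bruhat} and \eqref{phi},
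\begin{equation}\label{linear}
F(t+v)=w(\phi(t)+v\alpha)+O(N^{-\epsilon})\qquad(t,t+v\in I,\ v\ll KM).
\end{equation}

Let $w_U$ be the Fej\'er mean of $w$ of order $U=\lceil R\delta^{-2}\log N\rceil\la R$, with its constant term removed. Then $w_U=w+O(\delta^2)$, by the Lipschitz bound and \eqref{fourier}. In $\TI$ and $\TII$ we shift $n$ by $k$ and average over $0\le k<K$. At a cost $O(\delta^2)$ we may then replace $F(m(n+k))$ by
\[
1_I(mn)\,w_U(\phi(mn)+mk\alpha).
\]

For the linear sum we sum over $k$ and put $v=|j|m$, where $j$ is the frequency. By \eqref{fourier} and the divisor bound,
\[
\delta\la\frac{R^{-1/3}}M\sum_{0<v\le2UM}\min\Big(1,\frac1{K\|v\alpha\|}\Big).
\]
Since $\alpha=1/R$, an interval of length $R$ contributes $O(1+RK^{-1}\log N)=O(1)$ to the sum. So $\delta\la R^{-1/3}$, a contradiction.

For the bilinear sum and fixed $n$, the sum over $m$ takes the form $\sum_{|v|\le2UM}c_ve(vk\alpha)$. Here $\sum|c_v|^2\la M$, by Parseval's identity and the divisor bound. Majorize the range of $k$ by a non-negative function whose Fourier transform is supported in $[-1/K,1/K]$. This gives
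\[
\E_{0\le k<K}\Big|\sum_vc_ve(vk\alpha)\Big|^2\la(1+Z)M,
\]
where $Z$ counts the integers $0<v\le4UM$ with $\|v\alpha\|\le1/K$. Hence $\delta\la(1+Z)/M$, and so $Z\ga M$. Lemma \ref{multiples} provides a positive integer $q\la R$ with $\|q\alpha\|\la1/(KM)$. We have $Mq\le KM\le N^{1-\epsilon}$, and \eqref{linear} shows that
\begin{equation}\label{periodic}
F(t+iq)=F(t)+O(N^{-\epsilon/2})\qquad(i\in\Z,\ |i|\le2M,\ t,t+iq\in I).
\end{equation}

We use this periodicity to move the large bilinear sum to a smaller value of $M$. A related passage from characters to small primes occurs in \cite{FKR}. For $r\in\Z/q\Z$ and $s>0$ let $\Phi(r,s)=F(t)$, where $t$ is the least integer with $t\ge s$ and $t\equiv r\pmod q$. If $n\equiv r$ and $n-q<s\le n$, then $\Phi(mr,ms)=F(mn-iq)$ with $0\le i<m$. So for $M'\le M$ and $|a_m|\le1$, \eqref{periodic} gives
\begin{multline}\label{transfer}
\frac1{M'N}\sum_n\Big|\sum_{m\sim M'}a_mF(mn)\Big|^2\\
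=\frac1{M'N}\E_r\int_0^\infty\Big|\sum_{m\sim M'}a_m\Phi(mr,ms)\Big|^2ds+O(N^{-\epsilon/2}).
\end{multline}
The integrand is supported on $s\asymp N/M'$. So the main term is comparable to the squared norm of $M'^{-1}\sum a_m\Phi(mr,ms)$ in $L^2(\Z/q\Z\times\R_{>0})$, taken with the uniform probability in $r$ and the measure $ds/s$.

Take $M'=M$, with coefficients that make this norm substantial. Write $m=m_0m_1$, where $(m_1,q)=1$ and every prime factor of $m_0$ divides $q$. There are $\la1$ possible $m_0\le N$, so the terms with one value of $m_0$ already have substantial norm. That norm is $O(1/m_0)$, whence $m_0\la1$.

The abelian group $(\Z/q\Z)^\times\times\R_{>0}$ acts unitarily on our space. Let $\sigma$ be the spectral measure of $\Phi(m_0r,m_0s)$. It is a measure of mass $O(1)$ on the pairs $(\chi,\tau)$, with $\chi$ a character modulo $q$ and $\tau\in\R$, and
\[
\int|A|^2\,d\sigma\ga1,\qquad A(\chi,\tau)=\frac1M\sum_{m_1\sim M/m_0}a_{m_0m_1}\chi(m_1)m_1^{i\tau}.
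\]
Each $\Phi(r,\cdot)$ has total variation $O(N)$, so the region $|\tau|>N^3$ has mass $O(1/N)$. Hence $\sigma$ gives substantial mass to a set on which $|\tau|\le N^3$ and $|A|\ga1$.

Fix an integer $k$ with $(M/m_0)^k\ge N^4$. The discrete mean value theorem for Dirichlet polynomials \cite[Chapter 7]{Mo}, applied to $A^k$, and the divisor bound give $\sum|A|^{2k}\la1$. Here the sum is over any set of pairs with $|\tau|\le N^3$ which is $1$-separated for each $\chi$. So our set is covered by $\la1$ sets of the form $\{\chi\}\times[\tau_0,\tau_0+1]$, and one of these has substantial mass.

Now take $M'=N^{\epsilon/5}$. Choose new coefficients $a_{m_0m_1}=\bar\chi(m_1)m_1^{-i\tau_0}$ for $m_1\sim M'/m_0$, and $a_m=0$ otherwise. For $\tau_0\le\tau\le\tau_0+1$,
\[
\Big|\sum_{m_1}a_{m_0m_1}\chi(m_1)m_1^{i\tau}\Big|\ge\cos(\log2)\,\#\{m_1\sim M'/m_0:(m_1,q)=1\}\ga M' .
\]
By \eqref{transfer}, $\TII(F,M')$ is substantial. But
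\[
M'^5\Big(1+\frac V{M'R}\Big)\le N^\epsilon+N^{1-\epsilon/5},
\]
so this contradicts Proposition \ref{typeII} with $\epsilon/5$ in place of $\epsilon$. Theorem \ref{levels} is proved. \qed

\section{The bound at primes}\label{sec-sieve}

The following lemma is a simple instance of Harman's sieve \cite{Ha}.

\begin{lemma}[Sieve]\label{sieve}
Let $F\ge0$ be uniformly bounded on $I$, and suppose that $F_0=F-A$ is well distributed for some number $0\le A\ll1$. Then
\[
\sum_{p\in I}F(p)\le\Big(\frac52A+o(1)\Big)\frac{|I|}{\log N}.
\]
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$ and let $z=N^{1/5-3\epsilon}$. Let $\varrho$ be the indicator function of the integers with no prime factor below $z$. We claim that for bounded coefficients $c_r$
\begin{equation}\label{rough}
\frac1N\sum_{r\le N^{1/3-2\epsilon}}c_r\sum_n\varrho(n)F_0(rn)\quad\text{is negligible.}
\end{equation}
Expand $\varrho(n)=\sum\mu(d)$, the sum being over divisors $d$ of $n$ composed of primes below $z$. The terms with $d\le N^\epsilon$ are controlled by $\TI$.

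A squarefree $d>N^\epsilon$ factors uniquely as $d_1d_2$, where $d_1$ is obtained by multiplying the prime factors of $d$ in increasing order until the product exceeds $N^\epsilon$. Then $N^\epsilon<d_1\le N^\epsilon z$. The only condition joining $d_1$ and $d_2$ is that the largest prime factor $p_1$ of $d_1$ be less than the smallest prime factor $p_2$ of $d_2$, where $p_2=\lceil z\rceil$ if $d_2=1$. We separate it by writing $1_{p_1<p_2}=\int_0^1D(\theta)e(\theta(p_2-p_1))\,d\theta$, with $\int|D|\ll\log N$. This leaves sums $\sum a_{d_1}b_{n'}F_0(d_1n')$ with $|a_{d_1}|\le1$ and $b_{n'}\la1$. Cauchy's inequality bounds them in terms of $\TII$, and \eqref{rough} follows.

Put $\theta_p=\log p/\log N$ and
\[
\varrho^+(n)=\varrho(n)\Big(1-\sum_{p\mid n,\ p\le N^{1/3-2\epsilon}}\Big(3\theta_p-\frac12\Big)\Big).
\]
This equals $1$ at the primes of $I$. To see that it is non-negative on $I$, let $\varrho(n)=1$ and let the sum have $k$ terms. If $k\le2$, each term is at most $1/2$. If $k\ge4$, the sum is at most $3-k/2\le1$. If $k=3$, the product of the three primes is less than $n$, so the cofactor is at least $z$, and the sum is at most $3(4/5+3\epsilon)-3/2<1$.

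By \eqref{rough}, it follows that
\[
\sum_{p\in I}F(p)\le A\sum_{n\in I}\varrho^+(n)+o(N/\log N).
\]
Let $\omega(u)$ denote Buchstab's function. The asymptotic formula for integers without small prime factors \cite[Section 7.2]{MV} gives $\sum_{n\in I}\varrho^+(n)=(C+O(\epsilon)+o(1))|I|/\log N$, where
\[
C=5\omega(5)-5\int_{1/5}^{1/3}\Big(3\theta-\frac12\Big)\,\omega(5-5\theta)\,\frac{d\theta}\theta .
\]
On $[2,3]$ we have $\omega(u)=(1+\log(u-1))/u$, which lies in $[0.5,0.568]$. The equation $(u\omega(u))'=\omega(u-1)$ propagates these bounds to all $u\ge2$. Also
\[
\int_{1/5}^{1/3}\Big(3-\frac1{2\theta}\Big)d\theta=\frac25-\frac12\log\frac53>0.144 .
\]
Hence $C<5(0.568-0.072)=2.48$, and it remains to take $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\ge0$. We show that, uniformly over admissible intervals,
\begin{equation}\label{goal}
\sum_{p\in I}f(xu^p)\le\Big(\frac52\int f\,d\mu_G+C_f\eta+o(1)\Big)\frac{|I|}{\log N},
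\end{equation}
where $C_f$ depends only on $f$. It suffices to prove this along some subsequence of any given sequence of intervals. If $R\ge N^\epsilon$ for a fixed $\epsilon>0$, it follows from Theorem \ref{levels} and Lemma \ref{sieve}. So assume that $R\la1$.

By \eqref{bruhat} and \eqref{phi} we may replace $f(xh(t))$ by $w(\phi(t))\ge0$, with an error at most $C_f\eta+o(1)$. Since $R\to\infty$, we have $\hat w(0)\to\int f\,d\mu_G$. If $w\circ\phi-\hat w(0)$ is well distributed, Lemma \ref{sieve} applies again.

Otherwise one of its linear or bilinear sums is substantial along a subsequence. Approximating $w$ by a Fej\'er mean of order $\la1$, we get the same for $e(k\phi)$, with some non-zero $k\la1$. By Lemma \ref{major} there is a reduced fraction $b/q$, with $q\la1$, such that $\phi'-b/q\la1/N$ on $I$. Since $\alpha\ga1$ we have $b\ne0$, and so $q\gg R$.

Divide $I$ into intervals $I'$ of length $\asymp N^{9/10}$. On each of them $w(\phi(t))=w(\xi+bt/q)+o(1)$ for some $\xi$. The Brun--Titchmarsh inequality gives
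\[
\sum_{p\in I'}w(\xi+bp/q)\le\Big(\frac{20}9+o(1)\Big)\frac{|I'|}{\log N}\ \E_{r\in(\Z/q\Z)^\times}w(\xi+r/q).
\]
The Ramanujan sum modulo $q$ at $j$ is at most $(j,q)$ in absolute value. So by \eqref{fourier} the last average differs from $\hat w(0)$ by at most
\[
\frac1{\varphi(q)}\sum_{j\ne0}(j,q)\,|\hat w(j)|\ll\frac{\tau(q)}{\varphi(q)}R^{2/3}=o(1),
\]
where $\varphi$ is Euler's function and $\tau$ is the divisor function. As $20/9<5/2$, this proves \eqref{goal}.

Take $1/\eta$ to be an integer, and divide $[0,N]$ into $\eta^{-2}$ equal intervals. Those which are not admissible have total length at most $10\eta N$. We sum \eqref{goal} over the others, use the prime number theorem, and let $\eta\to0$. This gives
\[
\limsup_{N\to\infty}\int f\,d\pi_{x,N}\le\frac52\int f\,d\mu_G .
\]
Our functions $f$ are uniformly dense among the non-negative continuous functions on the one-point compactification of $X$, so the theorem follows.
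\end{proof}

\begin{proof}[Proof of Corollary \ref{closure}]
By Theorem \ref{main}, each weak limit $\nu_x$ is a probability measure on $X$. It is carried by $\overline{P_x}$, so $1\le\frac52\mu_G(\overline{P_x})$. If $\mathcal O\subset X$ is open, then
\[
\liminf_{N\to\infty}\pi_{x,N}(\mathcal O)\ge\inf_{\nu_x}\nu_x(\mathcal O)\ge1-\frac52\big(1-\mu_G(\mathcal O)\big),
\]
which is positive when $\mu_G(\mathcal O)>3/5$.
\end{proof}

\end{document}
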